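# Counting Stable States in Networks of Bistable Units at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $N$ weakly coupled cubic bistable units has $2^N$ stable states. Stronger coupling can create new ones, and Bézout's theorem only gives a bound of order $3^N$. We prove that if the coupling is attractive, or more generally balanced, there are never more than $2^N$ stable states. This holds for every graph and every coupling strength, and the units may differ. The same argument gives the sharp bound for polynomial units of any degree, and for saddles of each index in a chain. It rests on a conservation law that counts stable equilibria together with complex equilibria whose imaginary parts are all positive. Two further results show the limits of the bound. For every double-well potential there is a graph on which the number of stable states increases between two values of the coupling, as conjectured by Bronski, DeVille, Ferguson and Livesay. On frustrated graphs, identical cubic units can have more than $(2+\delta)^N$ stable states.

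*Mathematics Subject Classification.* 37L60, 34C12 (primary), 14P05, 82B20 (secondary).

## 1 Introduction

Coupled bistable units are used to model excitable tissue [Kee87], subdivided populations [Bür13], opinion formation [BDFL17] and optical Ising machines [YMG23]. The number of stable equilibria of such a network is the number of patterns it can store. In a gradient system with weak noise, it is also the number of metastable states.

This number is well understood in two limits. At weak coupling, the $2^N$ stable states of the uncoupled system persist [Kee87, MS95, Ste17]. At strong attractive coupling, identical units synchronise and two stable states remain. Berglund, Fernandez and Gentz [BFG07] found the synchronisation threshold for a ring of cubic units and analysed the bifurcation occurring there.

Much less is known between these limits. For two identical Nagumo units, Hupkes, Morelli and Stehlík [HMS19] showed that the number of equilibria decreases as the coupling grows. For three units, stable states are observed to disappear and then reappear [HMSŠ19]. The existence theorem for multichromatic waves in that work assumes a hypothesis, called (HS) there, that every stable or marginally stable state of the ring can be continued to one of the $2^N$ uncoupled ones.

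Bronski, DeVille, Ferguson and Livesay [BDFL17] studied the count on general weighted graphs. For specially designed double-well potentials, they showed that it can exceed $2^N$, even with two attractively coupled units. They conjectured that every double-well potential admits a graph on which the count increases somewhere. Their examples do not cover the standard quartic potential. For that potential, the best general upper bound we know of is $(3^N+1)/2$ nondegenerate minima. It combines Bézout's theorem with a degree count, as in [DKMRW93].

We show that the sharp bound is $2^N$ on unfrustrated graphs, prove the conjecture, and show that frustration can raise the exponential growth rate. The upper bound requires no knowledge of the bifurcation diagram. When a stable equilibrium disappears, it leaves behind a complex equilibrium whose imaginary parts are all positive. The Perron–Frobenius theorem shows that this sign pattern cannot be lost, and that a new stable equilibrium can only come from such a complex one. Imaginary parts are used as Perron–Frobenius vectors in a related way in the theory of quadratic vector equations [AEK19].

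Section 2 defines the model and states all results. The upper bounds are proved in Section 3, the conjecture in Section 4, and the lower bound for frustrated graphs in Section 5.

## 2 Model and Results

### 2.1 Definition of the Model

A *polynomial network* is a system $\dot x=-F(x)$ on $\mathbb R^N$, where

$$F_i(x)=p_i(x_i)-\sum_{j\ne i}a_{ij}x_j. \tag{2.1}$$

Each $p_i$ is a real polynomial of degree $d_i\ge2$. The real matrix $A=(a_{ij})$ has zero diagonal and need not be symmetric. We use the following terms.

- The network is *cooperative* if all $a_{ij}\ge0$.
- It is *balanced* if there are signs $s_i=\pm1$ with $s_is_ja_{ij}\ge0$ for all $i,j$. Otherwise it is *frustrated*.
- An equilibrium $x\in\mathbb R^N$ is *stable* if $DF(x)$ has no eigenvalue with negative real part. This includes all Lyapunov stable equilibria, degenerate or not.

Set

$$m_i=\begin{cases} d_i/2 & \text{if $d_i$ is even,}\\ (d_i+1)/2 & \text{if $d_i$ is odd and $p_i$ has positive leading coefficient,}\\ (d_i-1)/2 & \text{if $d_i$ is odd and $p_i$ has negative leading coefficient.}\end{cases}$$

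If $p_i$ has $d_i$ distinct real roots, then $p_i'>0$ at exactly $m_i$ of them.

We also consider the model of [BDFL17]. A *double-well potential* is an even function $U\in C^2(\mathbb R)$ with $U'<0$ on $(0,1)$, $U'>0$ on $(1,\infty)$, and $U(\xi)/\xi^2\to\infty$ as $|\xi|\to\infty$. Placing the wells at $\pm1$ is only a choice of scale. Given a graph with real weights $\gamma_{ij}=\gamma_{ji}$ and a coupling strength $\kappa\ge0$, let

$$V_\kappa(x)=\sum_iU(x_i)+\frac\kappa2\sum_{i<j}\gamma_{ij}(x_i-x_j)^2. \tag{2.2}$$

We write $\mathcal N(\kappa)$ for the number of local minima of $V_\kappa$, so that $\mathcal N(0)=2^N$. For the *quartic potential*

$$U_0(\xi)=\tfrac14(1-\xi^2)^2,$$

the gradient of $V_\kappa$ has the form (2.1), with $a_{ij}=\kappa\gamma_{ij}$ and $m_i=2$.

### 2.2 Balanced Networks

**Theorem 2.1 (Number of stable states).** *A balanced polynomial network has at most $m_1\cdots m_N$ stable equilibria.*

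*Suppose in addition that the network is cooperative, that $A$ is irreducible, and that all zeros of $F$ in $\mathbb C^N$ are simple. Let $S$ be the number of stable equilibria, and $P$ the number of zeros with $\operatorname{Im}z_i>0$ for all $i$. Then*

$$S+P=m_1\cdots m_N. \tag{2.3}$$

The bound is attained whenever each $p_i$ has $d_i$ distinct real roots and $A$ is small enough.

**Corollary 2.2.** *For the quartic potential on a balanced graph, $\mathcal N(\kappa)\le2^N$ for all $\kappa\ge0$. This remains true if arbitrary external fields are added to (2.2).*

**Remark 2.3.** We note two other special cases.

- The lattice Nagumo equation $\dot u_j=d(u_{j-1}-2u_j+u_{j+1})+u_j(1-u_j)(u_j-a)$, with $d\ge0$, has at most $2^N$ stable or marginally stable $N$-periodic states. This is the count predicted by hypothesis (HS) of [HMSŠ19]. We do not prove the continuation property in that hypothesis.
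- Consider the migration–selection model $\dot u_i=u_i(1-u_i)(\alpha_i+\beta_iu_i)+\sum_ja_{ij}(u_j-u_i)$, with $(\alpha_i,\beta_i)\ne(0,0)$. For any migration rates $a_{ij}\ge0$, it has at most $2^k$ stable equilibria, where $k$ is the number of demes with $\beta_i>0$.

### 2.3 Chains and Rings

If $A$ is symmetric, then $F$ is a gradient. Let $c_k$ be the number of nondegenerate real equilibria at which $DF$ has exactly $k$ negative eigenvalues.

**Theorem 2.4 (Number of saddles).** *Let $A$ be symmetric and nonnegative. If its graph is a path, then for every $k$,*

$$c_k\le\text{the coefficient of $s^k$ in }\prod_{i=1}^N\bigl(m_i+(d_i-m_i)s\bigr). \tag{2.4}$$

*If its graph is a cycle, then (2.4) holds for every even $k$.*

For the quartic potential this reads $c_k\le\binom Nk2^{N-k}$. Thus in a chain, the Bézout bound $3^N$ splits into a separate sharp bound for each index. We make no claim about odd indices on a cycle.

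### 2.4 Dependence on the Coupling Strength

Corollary 2.2 says that $\mathcal N$ is largest at $\kappa=0$. This is not a consequence of monotonicity.

**Theorem 2.5 (Non-monotonicity).**

1. *For every double-well potential, there are a graph with at least one negative weight and couplings $0\le\kappa_1<\kappa_2$ such that $\mathcal N(\kappa_1)<\mathcal N(\kappa_2)$.*
2. *For the quartic potential, there is a graph with positive weights such that $\mathcal N(14/81)=4$ and $\mathcal N(3/16)=6$.*

The first statement is the conjecture made in [BDFL17, Section 3.3]. Since $14/81<3/16$, the second shows that the quartic potential needs no negative weights.

### 2.5 Frustrated Networks

**Theorem 2.6 (Excess of stable states).** *There is a $\delta>0$ with the following property. For all sufficiently large $N$, there is a connected weighted graph on $N$ vertices for which $V_1$, with the quartic potential, has more than $(2+\delta)^N$ nondegenerate local minima.*

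By Corollary 2.2, these graphs are frustrated. We have not tried to optimise $\delta$.

**Remark 2.7.** Theorem 2.6 does not extend to all double-well potentials. For $U(\xi)=|\xi|^3/3-\xi^2/2$, the Hessian of $V_\kappa$ is affine on each closed orthant. It would be positive definite along the segment joining two nondegenerate minima in the same orthant, which is impossible. So this potential has at most $2^N$ nondegenerate minima on every graph.

## 3 Complex Equilibria and a Conservation Law

### 3.1 Weights

Fix $A$, the degrees $d_i$ and the signs of the leading coefficients. We consider all maps

$$F_i(z)=p_i(z_i)-t\sum_ja_{ij}z_j,\qquad 0<t\le1,$$

with these data. The parameters $(p_1,\dots,p_N,t)$ form a convex set.

If $F(z)=0$ and $z_i$ is a coordinate of largest modulus, then $|p_i(z_i)|\le C|z_i|$, with $C$ depending only on $A$. Since $d_i\ge2$, the zeros are bounded, locally uniformly in the $p_i$ and uniformly in $t\in[0,1]$. A bounded algebraic subset of $\mathbb C^N$ is finite, so all zeros are isolated.

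Let $\mu(z)$ be the multiplicity of a zero $z\in\mathbb C^N$. For a real zero $x$, let $\iota(x)$ be the local Brouwer degree of $F|_{\mathbb R^N}$. We use their standard additivity [AGV85, §5]. Under a small real perturbation of $F$, the multiplicities of the zeros near $z$ add up to $\mu(z)$, and the local degrees of the real zeros near $x$ add up to $\iota(x)$.

For $\sigma=\pm1$, define the *weight* of a zero by

$$w_\sigma(z)=\begin{cases}\frac12\bigl(\mu(z)+\sigma\iota(z)\bigr)&\text{if $z$ is real,}\\[2pt] \frac12\mu(z)&\text{otherwise.}\end{cases}$$

Weights are therefore additive under perturbation. A simple real zero has weight $1$ if $\sigma\det DF>0$, and weight $0$ otherwise.

**Lemma 3.1.** *The weight of a real zero $x$ is a nonnegative integer. It is at least $1$ if $\ker DF(x)$ has dimension one.*

*Proof.* The critical values of $F:\mathbb C^N\to\mathbb C^N$ lie in a proper algebraic subset. We can thus make all zeros simple by subtracting an arbitrarily small real vector from $F$. Then $w_\sigma(x)$ equals the number of nearby real zeros with $\sigma\det DF>0$, plus the number of nearby non-real conjugate pairs. This proves the first claim.

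If the kernel has dimension one, then $\mu(x)\ge2$. In suitable local coordinates in source and target, $F$ has the form $u\mapsto(u_1,\dots,u_{N-1},g(u))$. Up to sign, its local degree is that of the scalar function $g(0,\dots,0,\cdot)$. Hence $|\iota(x)|\le1$, and the integer $w_\sigma(x)$ is positive. ∎

### 3.2 The Conservation Law

The divided difference

$$q_i(\zeta)=\frac{p_i(\zeta)-p_i(\bar\zeta)}{\zeta-\bar\zeta}$$

is a real polynomial in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. It equals $p_i'(\zeta)$ for real $\zeta$. Define the real matrix

$$M(z)=\operatorname{diag}\bigl(q_1(z_1),\dots,q_N(z_N)\bigr)-tA.$$

It depends continuously on $z$ and on the parameters, and satisfies

$$M(z)\operatorname{Im}z=\operatorname{Im}F(z)\quad(z\in\mathbb C^N),\qquad M(x)=DF(x)\quad(x\in\mathbb R^N). \tag{3.1}$$

In particular, $M(z)$ is singular at every non-real zero of $F$. Let

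$$\mathcal M=\{D-tA: D\text{ real diagonal},\ t>0\},\qquad \mathcal M_\sigma=\{M\in\mathcal M:\sigma\det M\ge0\}.$$

**Proposition 3.2 (Conservation law).** *Let $\mathcal C$ be a relatively open and closed subset of $\mathcal M_\sigma$. Then*

$$I(\mathcal C)=\sum_{z:\ F(z)=0,\ M(z)\in\mathcal C}w_\sigma(z)$$

*does not depend on the parameters.*

*Proof.* First, every zero with $M(z)\notin\mathcal M_\sigma$ has weight $0$. Indeed, $M(z)$ is then invertible, so by (3.1) the zero is real and simple, with $\sigma\det DF(z)<0$.

Fix a parameter value, and choose small disjoint balls around the zeros. For nearby parameters, all zeros lie in these balls, and the zeros $z'$ in the ball around $z$ have total weight $w_\sigma(z)$. The matrices $M(z')$ are as close to $M(z)$ as we wish. There are two cases.

- Suppose $M(z)\in\mathcal C$. Since $\mathcal C$ is open in $\mathcal M_\sigma$, each $M(z')$ lies either in $\mathcal C$ or outside $\mathcal M_\sigma$. In the latter case $z'$ has weight $0$. So the ball still contributes $w_\sigma(z)$.
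- Suppose $M(z)\notin\mathcal C$. Since $\mathcal C$ is closed in $\mathcal M$, no $M(z')$ lies in $\mathcal C$. So the ball still contributes nothing.

Thus $I(\mathcal C)$ is locally constant on a connected set of parameters. ∎

To evaluate $I(\mathcal C)$, we use a *reference system* in which each $p_i$ has $d_i$ distinct real roots and $t$ is small. By the uniform bound on the zeros and the implicit-function theorem, all its zeros are real and simple. There is exactly one near each tuple $(\xi_1,\dots,\xi_N)$ of roots, and $M$ is close to $\operatorname{diag}(p_i'(\xi_i))$ there.

### 3.3 Proofs of the Upper Bounds

*Proof of Theorem 2.1.* The substitution $x_i\mapsto s_ix_i$ replaces $a_{ij}$ by $s_is_ja_{ij}$ and $p_i(\xi)$ by $s_ip_i(s_i\xi)$. It leaves $m_i$ unchanged. We may therefore assume that the network is cooperative.

Suppose first that $A$ is irreducible, which includes the case $N=1$. We apply the Perron–Frobenius theorem [BP94, Chapter 2] to $c\,\mathrm{Id}-M$, with $c$ large. It shows that every $M\in\mathcal M$ has a real, algebraically simple eigenvalue $\lambda(M)$, and that all other eigenvalues have strictly larger real part. Moreover, $\lambda(M)$ has a strictly positive eigenvector, and no other eigenvalue does. Set

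$$\mathcal C=\{M\in\mathcal M:\lambda(M)\ge0\}.$$

This set is closed in $\mathcal M$. In a neighbourhood of $\mathcal C$, the other eigenvalues have positive real part, so their product is positive. There, $\det M$ has the sign of $\lambda(M)$. Hence $\mathcal C$ is a relatively open and closed subset of $\mathcal M_+$. Proposition 3.2 and the reference system give

$$I(\mathcal C)=m_1\cdots m_N.$$

A real zero $x$ is stable exactly when $M(x)\in\mathcal C$. In that case, either $\det DF(x)>0$ or $\ker DF(x)$ has dimension one. So $w_+(x)\ge1$ by Lemma 3.1. All weights are nonnegative, and the bound follows.

For a non-real zero, $\operatorname{Im}z$ is a nonzero vector in $\ker M(z)$. Thus $M(z)\in\mathcal C$ if and only if $\lambda(M(z))=0$. This holds if and only if one of $\pm\operatorname{Im}z$ is strictly positive. When all zeros are simple, there are $2P$ such zeros, each of weight $1/2$. This proves (2.3).

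Finally, let $A$ be reducible. Order its irreducible blocks so that the equations of each block involve only its own variables and those of earlier blocks. Then $DF$ is block triangular, so an equilibrium is stable if and only if it is stable for each block. Once the earlier variables are fixed, a block is a network of the form (2.1) with modified constant terms. We apply the bound to the blocks in turn and multiply. ∎

*Proof of Theorem 2.4.* Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $M\in\mathcal M$, and put $\lambda_0=-\infty$, $\lambda_{N+1}=+\infty$. The sets

$$\mathcal C_l=\{M\in\mathcal M:\lambda_l\le0\le\lambda_{l+1}\},\qquad 0\le l\le N,$$

are closed in $\mathcal M$. For $\sigma=(-1)^k$, the set $\mathcal M_\sigma$ is the union of the $\mathcal C_l$ with $l\equiv k\pmod 2$. If a matrix lies in $\mathcal C_l\cap\mathcal C_{l'}$ with $l'\ge l+2$, then $\lambda_{l+1}=\lambda_{l+2}=0$.

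For a path this cannot happen, because an eigenvector is determined by its first coordinate and all eigenvalues are therefore simple. For a cycle, $M$ is a periodic Jacobi matrix with negative off-diagonal couplings. Its eigenvalues satisfy

$$\lambda_1<\lambda_2\le\lambda_3<\lambda_4\le\lambda_5<\cdots,$$

see [Tes00, Chapter 7]. So it cannot happen for even $l$.

In both cases, $\mathcal C_k$ is relatively open and closed in $\mathcal M_\sigma$. Each equilibrium counted by $c_k$ has weight $1$, so $c_k\le I(\mathcal C_k)$. In the reference system, $I(\mathcal C_k)$ counts the tuples of roots with exactly $k$ negative derivatives. This is the right-hand side of (2.4). ∎

## 4 Clusters and Non-Monotonicity

### 4.1 Degenerate Potentials

We call a double-well potential *regular* if

$$U''(0)<0<U''(1),\qquad \inf_{\xi\ge2}U'(\xi)/\xi>0.$$

**Lemma 4.1.** *If $U$ is not regular, then $\mathcal N(\kappa)>2^N$ for some $\kappa>0$ and some graph with a negative weight.*

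*Proof.* Consider the $2^N$ closed boxes of half-width $1/2$ centred at the points of $\{\pm1\}^N$. For any fixed graph and small $\kappa$, the minimum of $V_\kappa$ over each box is attained only in its interior. It suffices to find one more local minimum.

- Suppose $U''(1)=0$. Take $N=2$ and $\gamma_{12}=-1$. The Hessian at $(1,1)$ has the eigenvalue $-2\kappa$, so the minimum over that box is smaller than $2U(1)$. It is therefore attained off the diagonal. Exchanging the coordinates gives a second minimiser in the same box.

- Suppose $U''(1)>0=U''(0)$. Take a path on three vertices with unit weights. For small $\kappa$, the equation $U'(s)+\kappa s=0$ has a solution near $1$, and $(s,0,-s)$ is a critical point. Its Hessian is $\operatorname{diag}(U''(s),0,U''(s))$ plus a positive semidefinite matrix whose kernel consists of the constant vectors. It is thus positive definite. All nine minima persist when the endpoints are joined by a sufficiently small negative weight.

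- Suppose that $\varphi(\xi)=U'(\xi)/\xi$ has infimum $0$ on $[2,\infty)$. Since $U$ is superquadratic, $\limsup_{\xi\to\infty}\varphi(\xi)=\infty$. By Sard's theorem, $\varphi$ has arbitrarily small regular values $2\kappa>0$. For such a value there is an $s>2$ with $\varphi(s)=2\kappa$ and $\varphi'(s)>0$, that is, $U''(s)>2\kappa$. Take $N=2$ and $\gamma_{12}=-1$. Then $(s,-s)$ is a critical point, and its Hessian has the positive eigenvalues $U''(s)$ and $U''(s)-2\kappa$. ∎

### 4.2 Reduction to a Triangular System

In the rest of this section, $U$ is regular. In particular, $U'(\xi)\ge c_*\xi-C$ for $\xi\ge0$, with $c_*>0$.

Fix $\kappa>0$ and real numbers $\beta_{ij}$, $0\le i<j\le r$, such that $b_j=\sum_{i<j}\beta_{ij}\ge0$ for all $j$. Consider the triangular system

$$G_j(\xi)=U'(\xi_j)+\kappa\sum_{i<j}\beta_{ij}(\xi_j-\xi_i)=0,\qquad 0\le j\le r. \tag{4.1}$$

The eigenvalues of $DG$ are the numbers $U''(\xi_j)+\kappa b_j$. We call a zero *attracting* if they are all positive, and *unstable* if at least one is negative.

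For an integer $\nu$, let $\mathcal G_\nu$ be the graph made of clusters $C_0,\dots,C_r$ of sizes $n_j=\nu^{r+1-j}$. Two vertices in the same cluster are joined with weight $1$. For $i<j$, each vertex of $C_i$ is joined to each vertex of $C_j$ with weight $\beta_{ij}/n_i$. The next proof uses synchronisation at strong coupling, as in [BFG07], within each cluster.

**Lemma 4.2.** *Suppose that every zero of $G$ is attracting or unstable. Then for large $\nu$, the number of local minima of $V_\kappa$ on $\mathcal G_\nu$ equals the number of attracting zeros of $G$.*

*Proof.* Let $\bar x_j$ be the mean of $x$ over $C_j$. At a vertex $v\in C_j$, a critical point satisfies

$$U'(x_v)+\kappa n_j(x_v-\bar x_j)+\kappa\sum_{i<j}\beta_{ij}(x_v-\bar x_i)+\kappa\sum_{l>j}\beta_{jl}\frac{n_l}{n_j}(x_v-\bar x_l)=0. \tag{4.2}$$

Put $R_j=\max_{v\in C_j}|x_v|$ and $R=\max_jR_j$. We evaluate (4.2) at a vertex attaining $R_j$ and use $b_j\ge0$. This gives

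$$c_*R_j\le C\Bigl(1+\sum_{i<j}R_i+R/\nu\Bigr).$$

Induction on $j$ yields $R\le C'(1+R/\nu)$. So the critical points are bounded uniformly for large $\nu$. The same estimate bounds the zeros of $G$.

Subtracting the equations at two vertices $v,v'\in C_j$ gives

$$U'(x_v)-U'(x_{v'})+\kappa\bigl(n_j+O(1)\bigr)(x_v-x_{v'})=0.$$

Since $U''$ is bounded on bounded sets and $n_j\ge\nu$, we get $x_v=x_{v'}$ for large $\nu$. Critical points are therefore constant on clusters. They correspond to the zeros of a map $G^\nu$ that differs from $G$ by a linear map of norm $O(1/\nu)$.

At such a point, vectors supported in $C_j$ with zero sum are eigenvectors of the Hessian, with eigenvalue $\kappa n_j+O(1)>0$. On the complementary space of vectors constant on clusters, the Hessian acts as $DG^\nu$.

A limit of attracting zeros of $G$ is not unstable, so it is attracting, and hence isolated. There are thus finitely many attracting zeros. Near each one, $G^\nu$ has exactly one zero, and it gives a nondegenerate local minimum. Conversely, any limit of local minima as $\nu\to\infty$ is a zero of $G$ that is not unstable, and hence is attracting. So there are no other local minima for large $\nu$. ∎

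### 4.3 Proof of Theorem 2.5

For $c\ge0$ and $h\in\mathbb R$, consider the scalar equation

$$U'(x)+cx=h. \tag{4.3}$$

We call $(c,h)$ *nondegenerate* if $U''(x)+c\ne0$ at all solutions. In that case, let $s(c,h)$ be the number of solutions with $U''(x)+c>0$. The solutions are locally uniformly bounded. So the nondegenerate pairs form a relatively open set, on which $s$ is locally constant. By Sard's theorem, for each $c$ almost every $h$ gives a nondegenerate pair.

**Lemma 4.3.** *There are an open interval $J\subset(0,\infty)$, numbers $h_1,h_2$, and integers $s_0$ and $s_1<s_2$ with the following property. For all $c\in J$, the pairs $(c,c)$, $(c,h_1)$, $(c,h_2)$ are nondegenerate, and $s$ takes the values $s_0,s_1,s_2$ on them.*

*Proof.* Suppose that for every $c$, the number $s(c,h)$ were independent of $h$. It would then be a locally constant, hence constant, function of $c\in[0,\infty)$. But $s(0,0)=2$, whereas $s(c,0)=1$ for large $c$, because $U'(x)/x$ is bounded below. So $s(c,h_1)<s(c,h_2)$ for some $c,h_1,h_2$. By openness, the same values occur on an open interval of positive $c$.

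For $h=c$, the solutions of (4.3) are the simple solution $x=1$ and the solutions of $U'(x)/(1-x)=c$. By Sard's theorem, $(c,c)$ is nondegenerate for almost every $c$. We shrink the interval around such a value. ∎

*Proof of Theorem 2.5, part 1.* By Lemma 4.1, we may assume that $U$ is regular. We apply Lemma 4.2 to the system

$$\begin{aligned}
U'(a)&=0,\\
U'(y)+\kappa\gamma(y-a)&=0,\\
U'(z)+\kappa\Gamma(z-y)&=0,\\
U'(x)+\kappa\bigl[\alpha(x-a)+\beta(x-y)+\beta'(x-z)\bigr]&=0,
\end{aligned} \tag{4.4}$$

with $\kappa\in[1,2]$. Here $\Gamma>\max_{[-1,1]}|U''|$, and $\gamma>0$ is small. The first three variables will produce a field on $x$ that moves from $h_1$ to $h_2$ while $\kappa$ barely changes.

Zeros with $a=0$ are unstable, and those with $a=-1$ are the negatives of those with $a=1$. So let $a=1$. The second and third equations then force $y,z\in[-1,1]$.

For small $\gamma$, the second equation has exactly three solutions. The one near $0$ gives unstable zeros. The other two are $y=1$ and a value $y(\kappa)>-1$ close to $-1$, and both have positive derivative. By the choice of $\Gamma$, the third equation has a unique solution, also with positive derivative. It is $z=1$ if $y=1$, and a value $z(\kappa)\in(-1,y(\kappa))$ if $y=y(\kappa)$.

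On the latter branch, write $U'(y)-U'(z)=k(\kappa)(y-z)$. If $\gamma$ is small enough, the mean value theorem gives

$$\tfrac34U''(1)<k(\kappa)<\tfrac54U''(1).$$

The second and third equations yield

$$\rho(\kappa):=\frac{1-z(\kappa)}{1-y(\kappa)}=1+\frac{\gamma}{\Gamma+k(\kappa)/\kappa}.$$

Since $k(1)>k(2)/2$, we have $\rho(1)\ne\rho(2)$. By subdividing $[1,2]$, we find arbitrarily close values $\kappa_1<\kappa_2$ with $\rho(\kappa_1)\ne\rho(\kappa_2)$. We take them close enough that $\kappa_1b$ and $\kappa_2b$ both lie in $J$ for some $b>0$.

Set $\alpha=b-\beta-\beta'$. The last equation of (4.4) becomes (4.3), with

$$c=\kappa b,\qquad h=\kappa\bigl[b-\beta(1-y)-\beta'(1-z)\bigr].$$

On the branch $y=z=1$ we have $h=c$. On the other branch, we require $h=h_1$ at $\kappa_1$ and $h=h_2$ at $\kappa_2$. These are two linear equations for $(\beta,\beta')$. They are solvable because $\rho(\kappa_1)\ne\rho(\kappa_2)$.

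By Lemma 4.3, at $\kappa=\kappa_i$ every zero of (4.4) is attracting or unstable, and exactly $2(s_0+s_i)$ are attracting. By the compactness argument in Lemma 4.2, this persists under small changes of the coefficients. We may thus give the coupling between $a$ and $z$, which is zero in (4.4), a small negative value. For large $\nu$, Lemma 4.2 then gives

$$\mathcal N(\kappa_1)=2(s_0+s_1)<2(s_0+s_2)=\mathcal N(\kappa_2).\qquad∎$$

*Proof of Theorem 2.5, part 2.* Take $r=2$, $\beta_{01}=1$, $\beta_{02}=9/4$ and $\beta_{12}=3$ in (4.1). As before, it suffices to count the zeros $(1,y,x)$ and double the result. They satisfy

$$(y-1)(y^2+y+\kappa)=0,\qquad x^3-\bigl(1-\tfrac{21}4\kappa\bigr)x=\kappa\bigl(\tfrac94+3y\bigr).$$

For both values of $\kappa$, the middle root in $y$ gives unstable zeros. For $y=1$, the second equation is $(x-1)(x^2+x+\frac{21}4\kappa)=0$, which gives one attracting zero. It remains to consider the smallest root in $y$.

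- For $\kappa=14/81$, we have $y=-7/9$ and $x^3-\frac5{54}x+\frac7{486}=0$. Since $4(5/54)^3<27(7/486)^2$, there is a single real root. It is simple and gives an attracting zero.
- For $\kappa=3/16$, we have $y=-3/4$ and $x^3-\frac1{64}x=0$. This gives two attracting zeros and one unstable zero.

By Lemma 4.2, the numbers of local minima on $\mathcal G_\nu$ are $4$ and $6$ for large $\nu$. ∎

## 5 Construction of Frustrated Networks

In this section, "minimum" means nondegenerate local minimum. The construction rests on one observation. The mean of a large group of units, about half of them in each well, behaves like a variable with an inverted quartic potential. Almost all sign patterns of the group are of this type, so such a variable costs almost nothing in the count. We use three of these variables to give a single unit three stable positions.

**Lemma 5.1.** *Let $f(u,v)$ and $g(v)$ be smooth. Suppose that $v_0$ is a minimum of $g$, and that $u_0$ is a minimum of $f(\cdot,v_0)$. Then for large $K$, the function $f+Kg$ has a minimum, which tends to $(u_0,v_0)$ as $K\to\infty$.*

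*Proof.* Apply the implicit-function theorem to the equations $\partial_uf=0$ and $\nabla g+K^{-1}\partial_vf=0$ at $K^{-1}=0$. At the resulting critical point, the $vv$-block of the Hessian is positive definite of order $K$. Its Schur complement tends to $\partial_u^2f(u_0,v_0)$, which is positive definite. ∎

**Lemma 5.2.** *There are $c>0$ and a polynomial $Q$ of degree at most $2$ such that*

$$R(x,y)=cx^4+\sum_{j=1}^3(y_j^2-2y_j^4)+Q(x,y),\qquad (x,y)\in\mathbb R\times\mathbb R^3,$$

*has three minima at which all $|y_j|<1/4$.*

*Proof.* The polynomial

$$4(z-x^2)^2+z(z-1)^2=4x^4-8x^2z+z^3+2z^2+z$$

has minima at $(\pm1,1)$, as its first expression shows. The point $(0,-1/3)$ is also critical, with Hessian $\operatorname{diag}(16/3,2)$.

We have $6x^2z=(z+x)^3+(z-x)^3-2z^3$. By Lemma 5.1, the polynomial

$$4x^4+\tfrac{11}3y_1^3-\tfrac43(y_2^3+y_3^3)+2y_1^2+y_1+K\bigl[(y_2-y_1-x)^2+(y_3-y_1+x)^2\bigr]$$

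therefore has three minima for large $K$. They persist when we subtract $\eta\sum_jy_j^4$, with $\eta>0$ small.

Next, translate each $y_j$ to remove its cubic term. Rescale the $y_j$ by a common factor so that $|y_j|<1/4$ at the three minima. Finally, multiply by a positive constant so that each $y_j^4$ has coefficient $-2$. The result has the stated form. ∎

**Proposition 5.3.** *For some $N_0$, there is a function*

$$E(x)=\tfrac14\sum_{i=1}^{N_0}x_i^4+\tfrac12\langle x,Bx\rangle+\langle h,x\rangle, \tag{5.1}$$

*with $B$ symmetric, that has $L>2^{N_0}$ minima.*

*Proof.* Take variables $x$ and $u_{jl}$, with $1\le j\le3$ and $1\le l\le n$. Let $\bar u_j$ be the mean of the $u_{jl}$ over $l$. With $c$ and $Q$ from Lemma 5.2, set

$$E_n=cx^4+Q(x,\bar u_1,\bar u_2,\bar u_3)+\frac1n\sum_{j,l}U_0(u_{jl}).$$

After rescaling each coordinate, $E_n$ has the form (5.1) up to a constant, with $N_0=3n+1$.

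Fix a sign pattern in $\{\pm\}^{3n}$, and let $\theta_j$ be the proportion of plus signs in group $j$. Restrict $E_n$ to the subspace on which $u_{jl}$ equals $u_j$ at the plus signs and $v_j$ at the minus signs. This gives a function of seven variables,

$$H_\theta=cx^4+Q\bigl(x,(\theta_ju_j+(1-\theta_j)v_j)_j\bigr)+\sum_j\bigl[\theta_jU_0(u_j)+(1-\theta_j)U_0(v_j)\bigr].$$

For $\theta^*=(\frac12,\frac12,\frac12)$, put $u_j=y_j+e_j$ and $v_j=y_j-e_j$. The identity

$$\tfrac12\bigl[U_0(y+e)+U_0(y-e)\bigr]=y^2-2y^4+\tfrac14(e^2+3y^2-1)^2$$

shows that

$$H_{\theta^*}=R(x,y)+\tfrac14\sum_j(e_j^2+3y_j^2-1)^2.$$

So $H_{\theta^*}$ has three minima with $e_j=(1-3y_j^2)^{1/2}$. At these points, $u_j$ and $-v_j$ exceed $(\sqrt{13}-1)/4>1/\sqrt3$. Hence $u_j>0>v_j$, and $U_0''$ is positive at both values. The three minima and these inequalities persist for $\theta$ in a neighbourhood $\Theta$ of $\theta^*$, which does not depend on $n$.

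For $\theta\in\Theta$, each of these points is a critical point of $E_n$, by symmetry under permutations within the six blocks of equal coordinates. The Hessian of $E_n$ is positive definite on the seven-dimensional subspace. The orthogonal complement is spanned by vectors supported in one block with zero sum. These are eigenvectors, with the positive eigenvalues $U_0''(u_j)/n$ or $U_0''(v_j)/n$.

Each pattern with $\theta\in\Theta$ thus gives three minima of $E_n$. Different patterns give different minima, because the pattern is recovered from the signs of the $u_{jl}$. By the law of large numbers, the proportion of patterns with $\theta\in\Theta$ tends to $1$. So $E_n$ has at least

$$(3-o(1))\,2^{3n}=\bigl(\tfrac32-o(1)\bigr)2^{N_0}$$

minima. ∎

*Proof of Theorem 2.6.* We bring (5.1) into the form (2.2) in two steps, keeping the excess of minima.

*Removing the field.* Add a variable $x_0$, and set

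$$\widetilde E(x_0,x)=\tfrac14(x_0^2-b^2)^2+\tfrac14\sum_{i\ge1}x_i^4+\tfrac12\langle x,Bx\rangle+\frac{x_0}b\langle h,x\rangle.$$

With $x_0=bs$, the first term is $b^4U_0(s)$. For large $b$, Lemma 5.1 gives $L$ minima with $s$ near $1$. Since $\widetilde E$ is even, their negatives are $L$ further minima. Fix such a $b$, and from now on let $x$ include $x_0$. For suitable real numbers $\gamma_{ij}$ and $r_i$, we have

$$\widetilde E(x)=\sum_iU_0(x_i)+\tfrac12\sum_{i<j}\gamma_{ij}(x_i-x_j)^2+\tfrac12\sum_ir_ix_i^2+\text{const}.$$

*Removing the diagonal terms.* Add $n$ vertices with variables $u_1,\dots,u_n$, and join each of them to vertex $i$ with weight $r_i/n$. Let $r=(r_i)$ and $\tau=\sum_ir_i$. Up to a constant, the potential (2.2) of this graph at $\kappa=1$ is

$$V_1=\widetilde E(x)-\langle r,x\rangle\,\bar u+\sum_l\Bigl[U_0(u_l)+\frac{\tau}{2n}u_l^2\Bigr].$$

We look for critical points at which a proportion $\theta$ of the $u_l$ equal $u$ and the rest equal $v$. With $\varepsilon=1/n$, the equations are

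$$\begin{aligned}
\nabla\widetilde E(x)&=\bigl(\theta u+(1-\theta)v\bigr)r,\\
U_0'(u)&=\varepsilon\bigl(\langle r,x\rangle-\tau u\bigr),\\
U_0'(v)&=\varepsilon\bigl(\langle r,x\rangle-\tau v\bigr).
\end{aligned}$$

At $(\theta,\varepsilon)=(\frac12,0)$, each of the $2L$ minima $x^*$ of $\widetilde E$ gives a nondegenerate solution $(x^*,1,-1)$. These solutions persist for nearby $(\theta,\varepsilon)$. At the corresponding critical points, the Hessian of $V_1$ has the diagonal blocks $D^2\widetilde E(x)$ and $\operatorname{diag}(U_0''(u_l)+\tau/n)$, both uniformly positive definite. The off-diagonal block has entries $-r_i/n$, so its norm is $O(n^{-1/2})$. These points are therefore minima for large $n$.

Counting sign patterns as before gives at least $(1-o(1))\,2L\cdot2^n$ minima. For large $n$, we obtain a graph on $N_1=N_0+1+n$ vertices with at least $(1+\eta)2^{N_1}$ minima, for some $\eta>0$.

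For general $N$, take $\lfloor N/N_1\rfloor$ disjoint copies of this graph and add isolated vertices. The number of minima is at least $2^N(1+\eta)^{\lfloor N/N_1\rfloor}$. This exceeds $(2+\delta)^N$ for a suitable $\delta>0$ and all large $N$. The minima are nondegenerate, so they persist when the components are joined by edges of sufficiently small weight. ∎
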